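\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{sthm}{Theorem}[section]
\newtheorem{slem}[sthm]{Lemma}
\newtheorem{scor}[sthm]{Corollary}
\newtheorem{sprop}[sthm]{Proposition}
\newtheorem{srmk}[sthm]{Remark}
\newtheorem{sex}[sthm]{Example}
\newtheorem{sdef}[sthm]{Definition}

\newcommand{\mbn}{\mathbb{N}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfn}{\mathfrak{n}}
\newcommand{\mfq}{\mathfrak{q}}
\newcommand{\fte}{\operatorname{Fte}}
\newcommand{\ftem}{\operatorname{Fte}_{\mathrm{mod}}}
\newcommand{\hsl}{\operatorname{HSL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ann}{\operatorname{Ann}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\der}{\mathbf{D}}
\newcommand{\dbf}{\mathbf{D}^b_{\mathrm{fg}}}
\newcommand{\rg}{\mathbf{R}\Gamma_{\mfm}}
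\renewcommand{\phi}{\varphi}

\begin{document}
\title{An optimal bound and a finiteness criterion\\ for Frobenius test exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $(R,\mfm)$ be a local ring of dimension $d$ and prime characteristic, and let $h_j$ be the Hartshorne-Speiser-Lyubeznik number of $H^j_\mfm(R)$. We prove that if $R$ is generalized weakly F-nilpotent, then its Frobenius test exponent satisfies $\fte(R)\le h_0+\cdots+h_d$. This is optimal for every choice of the $h_j$: the values that occur are exactly the integers from $\max h_j$ to $\sum h_j$. The proof rests on a splitting condition for the truncated local cohomology complex. For F-finite rings this condition is open, and it is equivalent to the existence of a uniform test exponent for a natural class of finite length modules. As an application, the Frobenius test exponents of the local rings of any F-finite ring are uniformly bounded off a closed set of codimension at least three, and at least five if the ring is normal.
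\end{abstract}

\section*{Introduction}

Let $(R,\mfm)$ be a Noetherian local ring of dimension $d$ and characteristic $p>0$. An element $x$ belongs to the Frobenius closure $I^F$ of an ideal $I$ when $x^{p^e}\in I^{[p^e]}$ for some $e$. For a fixed ideal one value of $e$ detects all of $I^F$, but Brenner \cite{B} showed that this value can be unbounded as $I$ varies. The \textbf{Frobenius test exponent} $\fte(R)$ is the least $e$ that works for all parameter ideals at once.

This invariant is tied to the numbers $h_j=\hsl(H^j_\mfm(R))$, which measure the nilpotence of Frobenius on local cohomology. Katzman and Sharp \cite{KS} proved $\fte(R)\le h_d$ for Cohen-Macaulay rings and asked about finiteness in general. Finiteness was extended to generalized Cohen-Macaulay rings by Huneke, Katzman, Sharp and Yao \cite{HKSY}, and to weakly F-nilpotent rings by Quy \cite{Q}. Building on Quy's method, Maddox \cite{M} treated the generalized weakly F-nilpotent rings, which include all of these, and obtained
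\begin{equation}\label{old}
\fte(R)\le e_0+\sum_{j=0}^d\binom{d}{j}h_j .
\end{equation}
Here $e_0$ depends on $p$, $d$ and certain annihilators. See \cite{HQ22} for a version for filter regular sequences and \cite{MM} for a recent survey.

Our main result (Theorem~\ref{main}) removes both $e_0$ and the binomial coefficients from \eqref{old}. Under the same hypothesis,
\begin{equation}\label{new}
\fte(R)\le h_0+h_1+\cdots+h_d .
\end{equation}
Huong and Quy \cite{HQ19} proved that $\fte(R)\ge\max h_j$ always holds. We show that for any prescribed $h_0,\dots,h_d$, every integer between these two bounds occurs (Theorem~\ref{range}). The hypothesis is sharp as well: once the non-nilpotent part of a lower local cohomology module may have dimension one, no function of $p$, $d$ and the $h_j$ bounds $\fte(R)$ (Example~\ref{finj}). For generalized Cohen-Macaulay rings we prove a second bound (Theorem~\ref{gcm}). A stronger inequality for these rings is asserted in the preprint \cite{HQ26}, but Remark~\ref{hq} gives a counterexample to it.

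The bound \eqref{new} comes from a sufficient condition that applies more widely. We introduce an invariant $s(R)$, which is finite when Frobenius eventually splits on the complex $\tau^{<d}\rg(R)$, and we show that $\fte(R)\le h_d+s(R)$ (Corollary~\ref{regular}). The same bound holds for all regular local extensions of $R$. For F-finite rings, $s(R)<\infty$ is necessary as well as sufficient for the module version of the problem (Theorem~\ref{converse}), and it is an open condition (Theorem~\ref{open}). Uniform bounds on open sets were known for the weakly F-nilpotent locus \cite{KMPS} and for loci where a finite purely inseparable extension is F-pure \cite{MM}. Corollary~\ref{global} gives such a bound on an open set containing every point where the non-nilpotent lower local cohomology has dimension at most one.

Our main tool is passage to the perfection, where the truncated complex splits. This idea is due to Bhatt, Ma and Schwede \cite{BMS}, who applied it to F-injective rings.\\

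\noindent\textbf{Notation and conventions:} Unless stated otherwise, $(R,\mfm,k)$ is a Noetherian local ring of dimension $d$ and characteristic $p>0$. Parameter ideals are generated by full systems of parameters, and $0\in\mbn$. Restriction of scalars along the $e$th Frobenius is written $F^e_*$. We put $R_e=F^e_*R$, and $R_\infty=\varinjlim R_e$ is the perfection of $R$. The derived category is $\der(R)$, and $\dbf(R)$ consists of the complexes with bounded, finitely generated cohomology. An unadorned $\Hom$ is taken in $\der(R)$. We write $H_i=H^{-i}$, and $\tau$ denotes canonical truncation.

\section{Background}

\subsection{Frobenius test exponents of ideals and modules}

\begin{sdef}
For an $R$-module $M$, let $\fte(0,M)\in\mbn\cup\{\infty\}$ be the least $e$ such that
\[\ker(M\to M\otimes_RR_e)=\ker(M\to M\otimes_RR_n)\quad\text{for all }n\ge e.\]
For an ideal $I$, the number $\fte(I)=\fte(0,R/I)$ is the least $e$ with $(I^F)^{[p^e]}=I^{[p^e]}$. Thus $\fte(R)$ is the supremum of $\fte(\mfq)$ over parameter ideals $\mfq$.
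\end{sdef}

\begin{sdef}
A \textbf{short complex} is a complex $0\to G_d\to\cdots\to G_0\to0$ of finite free $R$-modules whose homology has finite length. Put
\[\ftem(R)=\sup\{\fte(0,H_0(G))\mid G\text{ is a short complex}\}.\]
\end{sdef}

The Koszul complex on a system of parameters is short, so $\fte(R)\le\ftem(R)$. Parameter ideals of $R$ and of $\widehat R$ correspond to each other, so $\fte(R)=\fte(\widehat R)$.

\subsection{Hartshorne-Speiser-Lyubeznik numbers}

A \textbf{Frobenius action} on an $R$-module $N$ is an $R$-linear map $f\colon N\to F_*N$. We write $0^f_N=\bigcup_e\ker(f^e)$, and $\hsl(N)$ is the least $e$ with $0^f_N=\ker(f^e)$.

\begin{sthm}[\cite{HS}, \cite{L}, \cite{S}]
Every Artinian module $N$ with a Frobenius action has $\hsl(N)<\infty$.
\end{sthm}

\begin{sdef}\label{delta}
Using the natural action $F$ on local cohomology, put
\[h_j=h_j(R)=\hsl(H^j_\mfm(R)),\qquad \overline H^j=H^j_\mfm(R)/0^F_{H^j_\mfm(R)},\qquad \mfa(R)=\bigcap_{j<d}\ann_R\overline H^j,\]
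and $\delta(R)=\dim R/\mfa(R)$. The ring is \textbf{weakly F-nilpotent} if $\overline H^j=0$ for all $j<d$. Following \cite{M}, it is \textbf{generalized weakly F-nilpotent} if these modules have finite length, that is, if $\delta(R)\le0$.
\end{sdef}

\subsection{Perfections}

If $N$ has a Frobenius action $f$, its \textbf{perfection} $N_\infty=\varinjlim F^e_*N$ is an $R_\infty$-module on which $f$ acts bijectively. The image of $N$ in $N_\infty$ is $N/0^f_N$. For an ideal $\mfa\subset R$ put $\mfa_\infty=\sqrt{\mfa R_\infty}$, so that $R_\infty/\mfa_\infty=(R/\mfa)_\infty$.

\begin{slem}\label{kill}
If $\mfa^nN\subset0^f_N$ for some $n$, then $\mfa_\infty N_\infty=0$. In particular, $\mfa(R)$ is a radical ideal.
\end{slem}

\begin{proof}
Let $x\in\mfa_\infty$ and $u\in N_\infty$. For large $e$ we have $x^{p^e}\in\mfa^nR_\infty$, and $f^e(u)$ lies in the image of $N$. Hence $f^e(xu)=x^{p^e}f^e(u)=0$, and so $xu=0$.
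\end{proof}

\begin{sprop}[{\cite[Section 3]{BMS}}]\label{bms}
Let $A\to B$ be a surjection of perfect rings of characteristic $p$. A bounded complex of $A$-modules whose cohomology modules are $B$-modules is isomorphic in $\der(A)$ to a bounded complex of $B$-modules.
\end{sprop}

\section{Frobenius actions on complexes}

\subsection{The splitting exponent}

Let $C$ be the \v{C}ech complex on a system of parameters of $R$. For $e\in\mbn\cup\{\infty\}$ put
\[D_e=\tau^{<d}(C\otimes_RR_e).\]
This complex of $R_e$-modules has cohomology $H^j_\mfm(R_e)$ in degrees $0\le j<d$ and none elsewhere. Frobenius gives maps $\phi_{e,n}\colon D_e\to D_n$ for $e\le n\le\infty$, and $D_\infty=\varinjlim D_e$. The \v{C}ech complex does not change when the parameters are replaced by powers. Therefore $D_{c+e}=F^c_*D_e$ and $\phi_{c+e,c+n}=F^c_*\phi_{e,n}$.

\begin{sdef}
The \textbf{splitting exponent} $s(R)$ is the least $e\in\mbn$ such that $\phi_{0,e}=\rho\circ\phi_{0,e+1}$ for some $\rho\colon D_{e+1}\to D_e$ in $\der(R)$. If there is no such $e$, put $s(R)=\infty$.
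\end{sdef}

For example, $s(R)=0$ if $R$ is Cohen-Macaulay or F-split.

\begin{slem}\label{iterate}
If $s=s(R)<\infty$, then $\phi_{c,c+s}$ factors through $\phi_{c,n}$ for all $c,n\in\mbn$ with $n\ge c+s$.
\end{slem}

\begin{proof}
Apply $F^i_*$ to $\phi_{0,s}=\rho\circ\phi_{0,s+1}$ and precompose with $\phi_{0,i}$. This gives $\phi_{0,s+i}=F^i_*\rho\circ\phi_{0,s+i+1}$ for every $i$, which proves the case $c=0$. Now apply $F^c_*$.
\end{proof}

\subsection{A finitely generated model}\label{model}

In this subsection $R$ is F-finite, so it has a dualizing complex \cite{G}. Let $\omega$ be a normalized one, represented by a bounded complex of injective modules. Write $X^\dagger=\Hom_R^\bullet(X,\omega)$, and write $(-)^\vee$ for the Matlis dual. For $e\in\mbn$ put
\[W_e=\tau^{>-d}(R_e^\dagger),\qquad E_e=W_e^\dagger,\qquad E_\infty=\varinjlim E_e .\]
Each $E_e$ is a complex of $R_e$-modules that lies in $\dbf(R)$, and these complexes occupy a fixed finite range of degrees. We again write $\phi_{e,n}$ for the transition maps. Local duality says that $\rg(X)\cong(X^\dagger)^\vee$ naturally for $X\in\dbf(R)$. It gives isomorphisms of direct systems
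\[\rg(E_e)\cong W_e^\vee\cong D_e .\]

\begin{slem}\label{E}
With this notation, the following hold.
\begin{enumerate}[label=\alph*)]
\item The map $D_0\to D_e$ factors through $D_0\to D_{e+1}$ if and only if $E_0\to E_e$ factors through $E_0\to E_{e+1}$.
\item The complex $E_e$ has no cohomology in negative degrees. There are compatible maps $E_e\to R_e$. If $P$ is a complex of finite free modules in cohomological degrees $[0,d]$ with finite length cohomology, then $\Hom(P,E_e)\to\Hom(P,R_e)$ is injective.
\item Each $H^j(E_\infty)$ is the perfection of a finitely generated module with a Frobenius action, and is killed by $\mfa(R)_\infty$.
\end{enumerate}
\end{slem}

\begin{proof}
a) For $X,Y\in\dbf(R)$, local and Matlis duality give
\[\Hom(\rg X,\rg Y)\cong\Hom(Y^\dagger,X^\dagger\otimes_R\widehat R)\cong\Hom(X,Y)\otimes_R\widehat R .\]
Whether $\phi_{0,e}$ lies in the image of $\Hom(E_{e+1},E_e)\to\Hom(E_0,E_e)$ can be tested after the faithfully flat extension $R\to\widehat R$.

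b) Dualizing the truncation triangle of $R_e^\dagger$ gives a triangle $E_e\to R_e\to T_e$, where $T_e=(H^{-d}(R_e^\dagger)[d])^\dagger$. Since $\omega$ has no cohomology below degree $-d$, the complex $T_e$ has none in negative degrees, and hence neither has $E_e$. Moreover $\rg(T_e)\cong H^d_\mfm(R_e)[-d]$. For $P$ as in the statement we get
\[\Hom(P,T_e[-1])=\Hom(P,H^d_\mfm(R_e)[-d-1])=0,\]
which gives the injectivity.

c) The complex $\omega_1=R_1^\dagger$ is a normalized dualizing complex of injective $R_1$-modules, so it is homotopy equivalent to $F_*\omega$. For a complex $X$ of $R_1$-modules we have $X^\dagger=\Hom^\bullet_{R_1}(X,\omega_1)$. We obtain $R_{e+1}$-linear isomorphisms $H^j(E_{e+1})\cong F_*H^j(E_e)$, compatible with the transition maps. Thus $\phi_{0,1}$ defines a Frobenius action on $H^j(E_0)$ with perfection $H^j(E_\infty)$.

Let $x\in\mfa(R)$ and $h=\max h_j$. Then $x\phi_{e,e+h}$ is zero on the cohomology of $D_e$ for every $e$. By Matlis duality, $W_{e+h}\to W_e$ becomes zero on cohomology after inverting $x$. These complexes have cohomology in the same $d$ consecutive degrees, so a composite of $d$ such maps is zero in $\der(R_x)$. Therefore $H^j(E_\infty)_x=0$. As $H^j(E_0)$ is finitely generated, Lemma~\ref{kill} applies.
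\end{proof}

\section{Finite Frobenius test exponents}

\subsection{The sufficient condition}

\begin{sthm}\label{suff}
Let $G=(0\to G_r\to\cdots\to G_0\to0)$ be a complex of flat $R$-modules. Suppose that its homology is $\mfm$-power torsion and that $H_i(G\otimes_Rk)=0$ for $i>d$. Then
\[\fte(0,H_0(G))\le h_d+s(R).\]
In particular, $\ftem(R)\le h_d+s(R)$.
\end{sthm}

\begin{proof}
We may assume $s=s(R)<\infty$. Put $M=H_0(G)$. By induction on length and passage to direct limits, $H_{d+1}(G\otimes N)=0$ for every $\mfm$-power torsion module $N$. So the functor $\Phi(N)=H_d(G\otimes N)$ preserves injections between such modules.

For $x\in\mfm$, the localization $G_x$ is a bounded exact complex of flat modules, so it remains exact after any tensor product. Hence $G\otimes C\otimes R_e\to G\otimes R_e$ is a quasi-isomorphism. The triangle $D_e\to C\otimes R_e\to H^d_\mfm(R_e)[-d]$ now gives exact sequences
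\begin{equation}\label{seq}
0\longrightarrow H^0(G\otimes D_e)\longrightarrow M\otimes R_e\longrightarrow\Phi(H^d_\mfm(R_e)),
\end{equation}
compatible with the transition maps.

Let $u\in M$, write $u_e$ for its image in $M\otimes R_e$, and suppose $u_n=0$ for some $n\ge h_d+s$. For every $e\ge h_d$, the map $H^d_\mfm(R)\to H^d_\mfm(R_e)$ is the projection onto $\overline H^d$ followed by an injection. Taking $e=n$ shows that $u$ has image zero in $\Phi(\overline H^d)$. Taking $e=h_d$ then shows that $u_{h_d}$ comes from an element $\xi\in H^0(G\otimes D_{h_d})$.

By the injectivity in \eqref{seq}, $\phi_{h_d,n}$ kills $\xi$. By Lemma~\ref{iterate}, so does $\phi_{h_d,h_d+s}$. Hence $u_{h_d+s}=0$.
\end{proof}

\begin{scor}\label{regular}
We have $\fte(S)\le h_d(R)+s(R)$ whenever $R\to S$ is a flat local map of Noetherian local rings with geometrically regular fibers. The same bound holds for $S=R[[t_1,\dots,t_n]]$ for every $n\ge0$.
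\end{scor}

\begin{proof}
Let $G$ be the Koszul complex on a system of parameters of $S$, generating an ideal $\mfq$. Its terms are flat over $R$, and its homology is $\mfm$-power torsion. Since $S/\mfm S$ is Cohen-Macaulay of dimension $\dim S-d$, depth sensitivity gives $H_i(G\otimes_Rk)=0$ for $i>d$.

By the Radu-Andr\'e theorem \cite{Ra,An}, the hypothesis on $R\to S$ implies that the relative Frobenius maps $S\otimes_RR_e\to S_e$ are faithfully flat. So an element of $S/\mfq$ vanishes in $S_e/\mfq S_e$ exactly when it vanishes in $(S/\mfq)\otimes_RR_e$, and Theorem~\ref{suff} applies. For the last statement, $R[[t_1,\dots,t_n]]$ has the same completion as $R[t_1,\dots,t_n]_{(\mfm,t_1,\dots,t_n)}$.
\end{proof}

\subsection{The converse for modules}

The next proof shortens a complex by taking cones of maps from Koszul complexes. This is a known technique; compare \cite{RS,FH}.

\begin{sthm}\label{converse}
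If $R$ is F-finite, then
\[s(R)\le\ftem(R)\le s(R)+h_d .\]
In particular, $\ftem(R)<\infty$ if and only if $s(R)<\infty$.
\end{sthm}

\begin{proof}
Only the first inequality remains. Suppose $e=\ftem(R)<\infty$, and choose a triangle $N\to E_0\to E_{e+1}$. By Lemma~\ref{E}a), it suffices to prove that the composite $\beta\colon N\to E_0\to E_e$ is zero. Suppose it is not.

Call a map $\alpha\colon P\to N$ a \emph{witness} if $P$ is a bounded complex of finite free modules in nonnegative cohomological degrees and $\beta\alpha\ne0$. Take a bounded above resolution of $N$ by finite free modules, and let $P$ be its subcomplex of terms in degrees $\ge0$. The quotient has no nonzero maps to $E_e$, by Lemma~\ref{E}b). So $P\to N$ is a witness.

Given a witness and $y\in\mfm$, put $P'=\operatorname{Cone}(y^n\colon P\to P)[-1]$. The kernel of $\Hom(P,E_e)\to\Hom(P',E_e)$ is $y^n\Hom(P,E_e)$. By Krull's intersection theorem, $P'\to P\to N$ is a witness for large $n$. Doing this for each member of a system of parameters $y_1,\dots,y_d$, we obtain a witness $\alpha\colon P\to N$ such that $P$ has finite length cohomology.

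Suppose that $P$ lies in degrees $[0,b]$ with $b>d$. Let $K_n$ be the Koszul complex on $y_1^n,\dots,y_d^n$, placed in degrees $[b-d,b]$. For every complex $X$ we have
\[\varinjlim_n\Hom(K_n,X)=H^b_\mfm(X).\]
Now $H^b_\mfm(P)=H^b(P)$, while $H^b_\mfm(N)=0$ because $D_0$ and $D_{e+1}$ have cohomology only in degrees below $d$. So for large $n$ there is a map $g\colon K_n^{\oplus r}\to P$ that is surjective on $H^b$ and satisfies $\alpha g=0$. Then $\alpha$ extends to the cone of $g$. This cone lies in degrees $[0,b]$, has finite length cohomology, and has $H^b=0$. Splitting off its last differential gives a witness in degrees $[0,b-1]$ with finite length cohomology. Repeating this step, we may assume that $P$ lies in degrees $[0,d]$.

Then $G=\Hom_R^\bullet(P,R)$ is a short complex, and $\Hom(P,R_n)=H_0(G)\otimes R_n$ for all $n$. Let $u\in H_0(G)$ be the composite $P\to N\to E_0\to R$. Its image in $H_0(G)\otimes R_{e+1}$ is zero by the choice of $N$. Its image in $H_0(G)\otimes R_e$ is nonzero by Lemma~\ref{E}b), since $\beta\alpha\ne0$. This contradicts $e=\ftem(R)$.
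\end{proof}

\begin{srmk}
This converse uses all short complexes. We do not claim that $\fte(R)<\infty$ alone implies $s(R)<\infty$.
\end{srmk}

\subsection{Openness}

\begin{sthm}\label{open}
Let $A$ be an F-finite Noetherian ring, and let $P$ be a prime of height $d$ with $s(A_P)<\infty$. Then all primes $Q$ in some neighborhood of $P$ satisfy
\[s(A_Q)\le s(A_P)\qquad\text{and}\qquad\fte(A_Q)\le h_d(A_P)+s(A_P).\]
\end{sthm}

\begin{proof}
Put $s=s(A_P)$ and $h=h_d(A_P)$. Choose a dualizing complex $\omega$ of $A$ that is normalized at $P$. Define $E_e=(\tau^{>-d}A_e^\dagger)^\dagger$ as in Section~\ref{model}. By local duality and Lemma~\ref{E}a), the following hold after localizing at $P$.
\begin{itemize}
\item $H^i(\omega)=0$ for $i<-d$.
\item $H^{-d}(A_h^\dagger)$ and $H^{-d}(A_{h+1}^\dagger)$ have the same image in $H^{-d}(\omega)$.
\item $\phi_{0,s}$ lies in the image of $\Hom(E_{s+1},E_s)\to\Hom(E_0,E_s)$.
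\end{itemize}
All of these modules are finitely generated and their formation commutes with localization. So the three statements hold at every $Q$ in a neighborhood of $P$.

Suppose $H^{-d}(\omega)_Q\ne0$. Then $-d$ is the lowest degree in which $\omega_Q$ has cohomology, so $(E_e)_Q$ is the complex attached to $A_Q$ in Section~\ref{model}. Hence $s(A_Q)\le s$. The second statement says that $F^h$ and $F^{h+1}$ have the same kernel on the top local cohomology of $A_Q$, so its HSL number is at most $h$. Now apply Corollary~\ref{regular}.

Suppose instead that $H^{-d}(\omega)_Q=0$. Then $(E_e)_Q\cong(A_Q)_e$, so $A_Q\to(A_Q)_s$ itself factors through $A_Q\to(A_Q)_{s+1}$. Applying truncated local cohomology gives $s(A_Q)\le s$. As in Lemma~\ref{iterate}, the map factors through $A_Q\to(A_Q)_n$ for all $n\ge s$. Thus $\fte(I)\le s$ for every ideal $I\subset A_Q$.
\end{proof}

\section{Applications}

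\subsection{The optimal bound}

\begin{sthm}\label{main}
If $R$ is generalized weakly F-nilpotent, then $s(R)\le h_0+\cdots+h_{d-1}$. Consequently
\[\fte(R)\le\ftem(R)\le\sum_{j=0}^dh_j .\]
The same sum bounds $\fte(S)$ for every $S$ as in Corollary~\ref{regular}.
\end{sthm}

\begin{proof}
For $j<d$, the module $H^j(D_\infty)$ is the perfection of $H^j_\mfm(R)$. By Lemma~\ref{kill} it is a $k_\infty$-vector space. This has two consequences.
\begin{enumerate}[label=(\roman*)]
\item The map $\tau^{\le j}D_\infty\to D_\infty$ has a left inverse in $\der(R)$. Indeed, by Proposition~\ref{bms}, $D_\infty$ is isomorphic to a complex of $k_\infty$-vector spaces.
\item For each $e$, the map $H^j(D_e)\to H^j(D_{e+h_j})$ factors $R$-linearly through $H^j(D_e)\to H^j(D_\infty)$. Indeed, for $e=0$ it factors through $\overline H^j$, and $\overline H^j\to H^j(D_\infty)$ is an injection of $k$-vector spaces, so it splits. Applying $F^e_*$ gives the general case.
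\end{enumerate}

Choose a triangle $N\xrightarrow{\alpha}D_0\to D_\infty$ in $\der(R)$. For $-1\le j\le d-1$ put $e_j=\sum_{j<i<d}h_i$. We show by descending induction on $j$ that $\phi_{0,e_j}\circ\alpha$ lifts to a map
\[\alpha_j\colon N\to\tau^{\le j}D_{e_j}.\]
For $j=d-1$, take $\alpha$ itself.

Suppose $\alpha_j$ is given and $j\ge0$. Its composite with $\tau^{\le j}D_{e_j}\to\tau^{\le j}D_\infty\to D_\infty$ is $\phi_{0,\infty}\circ\alpha=0$. By (i), the map $N\to\tau^{\le j}D_\infty$ is already zero. Hence the composite
\[N\xrightarrow{\ \alpha_j\ }\tau^{\le j}D_{e_j}\longrightarrow H^j(D_{e_j})[-j]\longrightarrow H^j(D_\infty)[-j]\]
is zero. Since $e_{j-1}=e_j+h_j$, (ii) shows that it remains zero when the last term is replaced by $H^j(D_{e_{j-1}})[-j]$. The triangle
\[\tau^{\le j-1}D_{e_{j-1}}\longrightarrow\tau^{\le j}D_{e_{j-1}}\longrightarrow H^j(D_{e_{j-1}})[-j]\]
then provides $\alpha_{j-1}$.

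Put $e=e_{-1}=h_0+\cdots+h_{d-1}$. As $\tau^{\le-1}D_e=0$, we conclude that $\phi_{0,e}\circ\alpha=0$. Therefore $\phi_{0,e}$ factors through $\phi_{0,\infty}$, and so through $\phi_{0,e+1}$. Thus $s(R)\le e$. The other assertions follow from Theorem~\ref{suff} and Corollary~\ref{regular}.
\end{proof}

\begin{srmk}
When all $h_j$ vanish, we recover Ma's theorem \cite{Ma} that parameter ideals in an F-injective generalized Cohen-Macaulay ring are Frobenius closed. Theorem~\ref{main} also covers rings outside the class in \cite{M}: if $\delta(R)=0$, then $\delta(R[[t_1,\dots,t_n]])=n$. If $R=A_P$ with $A$ F-finite, then by Theorem~\ref{open} the sum $\sum h_j(R)$ bounds $\fte(A_Q)$ for all $Q$ near $P$.
\end{srmk}

\begin{sthm}\label{range}
Fix $p$, and let $d,a_0,\dots,a_d,f\in\mbn$. There is a $d$-dimensional generalized weakly F-nilpotent local ring $R$ of characteristic $p$ with $h_j(R)=a_j$ for all $j$ and $\fte(R)=f$ if and only if
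\[\max_ja_j\le f\le\sum_ja_j .\]
\end{sthm}

\begin{proof}
The inequalities are necessary by \cite{HQ19} and Theorem~\ref{main}. For the converse, let $A=k[[x_1,\dots,x_d]]$ and $A^{(j)}=A/(x_{j+1},\dots,x_d)$. Given $c=(c_0,\dots,c_d)\in\mbn^{d+1}$, put $q_j=p^{c_j+\cdots+c_d}$ and $q_{d+1}=1$. Then
\[A[y]/(y^{q_0},x_1y^{q_1},\dots,x_dy^{q_d})=A\oplus N_c,\qquad N_c=(y)=\bigoplus_{j=0}^d\ \bigoplus_{q_{j+1}\le n<q_j}A^{(j)}y^n .\]
So $H^j_\mfm(N_c)$ is the sum of the modules $H^j_\mfm(A^{(j)})y^n$ with $q_{j+1}\le n<q_j$. On such a summand, $F^e$ is injective if $p^en<q_j$, because $A^{(j)}$ is regular. Otherwise $F^e$ is zero on it, because $Ay^{p^en}$ is zero or has dimension less than $j$. Hence Frobenius is nilpotent on $H^j_\mfm(N_c)$, with HSL number $c_j$.

Choose $c$ with $c_j\le a_j$ and $\sum c_j=f$. Let $\epsilon_0,\dots,\epsilon_d$ be the standard basis vectors, and put
\[R=A\oplus N,\qquad N=N_c\oplus N_{a_0\epsilon_0}\oplus\cdots\oplus N_{a_d\epsilon_d},\]
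where different summands of $N$ multiply to zero. This ring is weakly F-nilpotent, and $h_j(R)=\max\{c_j,a_j\}=a_j$.

Since $R/N$ is regular, $I^F\subset I+N$ for every ideal $I$. Since $N^{[p^f]}=0$, this gives $\fte(R)\le f$. On the other hand, $y\in N_c$ lies in the Frobenius closure of $\mfq=(x_1,\dots,x_d)$, while $y^{p^e}\notin\mfq$ for $e<f$. So $\fte(R)=f$.
\end{proof}

The upper bound is also attained by domains.

\begin{sex}\label{domain}
Let $d\ge2$ and $a_1,\dots,a_d\in\mbn$. Put $q_j=p^{a_j+\cdots+a_d}$ and $q_{d+1}=1$. Inside $T=k[[v,x_2,\dots,x_d]]$ consider the subring
\[R=k+v^{q_1}k[[v^{q_2}]]+\sum_{i=2}^dx_i\,k[[v^{q_{i+1}},x_2,\dots,x_i]].\]
It is finite over $A=k[[v^{q_1},x_2,\dots,x_d]]$. Sorting the monomials outside $R$ gives a decomposition of $A$-modules $T/R=M_1\oplus\cdots\oplus M_d$, as follows.
\begin{itemize}
\item $M_1$ is the $k$-vector space on the $v^n$ with $0<n<q_1$ and $q_2\mid n$.
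\item For $j\ge2$, $M_j$ is the free $A/(x_j,\dots,x_d)$-module on the $v^n$ with $0<n<q_1$, $q_{j+1}\mid n$ and $q_j\nmid n$.
\end{itemize}
Each $M_j$ is zero or Cohen-Macaulay of dimension $j-1$. So the kernel of $H^j_\mfm(R)\to H^j_\mfm(T)$ is $H^{j-1}_\mfm(T/R)=H^{j-1}_\mfm(M_j)$.

If $e\ge a_j$, then $F^e$ sends $M_j$ into $\bigoplus_{i<j}M_i$, and hence kills this kernel. If $e<a_j$, it does not kill the class $[v^{q_{j+1}}/(v^{q_1}x_2\cdots x_{j-1})]$, where for $j=1$ we use the class of $v^{q_2}$. As Frobenius is injective on $H^d_\mfm(T)$, it follows that $R$ is weakly F-nilpotent with $h_0=0$ and $h_j=a_j$ for $j\ge1$.

Let $\mfq=(v^{q_1},x_2,\dots,x_d)R$. Comparing monomials, $(x_dv)^{p^e}\in\mfq^{[p^e]}$ exactly when $v^{p^e}\in R$, that is, when $p^e\ge q_1$. With Theorem~\ref{main} this gives $\fte(R)=a_1+\cdots+a_d$.
\end{sex}

The next example shows that the hypothesis $\delta(R)\le0$ in Theorem~\ref{main} cannot be relaxed to $\delta(R)\le1$. The curve $Z$ in it is a variant of an example of Enescu and Hochster \cite{EH}.

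\begin{sex}\label{finj}
Fix $q=p^e$ with $e\ge1$. Let $L=\mathbb F_p(a,\theta)$ be a rational function field, put $b=\theta^{2q}+a\theta^q$, and let $k=\mathbb F_p(a,b)$. Then $\theta$ has degree $2q$ over $k$.

If $c\in L$ and $c^p=g(a,b)\in k$, then $c\in k$. Indeed, applying the derivation $\partial/\partial a$ of $L$ gives $g_a+\theta^qg_b=0$. Since $\theta^q\notin k$, both partial derivatives of $g$ vanish, so $g\in k^p$. It follows that for $Z=k+xL[[x]]$, Frobenius is injective on $H^1_\mfm(Z)=L((x))/Z$. Put
\[R=Z[[y_1,y_2,z_1,z_2]]/(y_iz_j\mid1\le i,j\le2).\]
The exact sequence $0\to R\to Z[[y_1,y_2]]\times Z[[z_1,z_2]]\to Z\to0$ shows that $R$ has dimension $3$, that its only nonzero lower local cohomology is $H^2_\mfm(R)=H^1_\mfm(Z)$, and that all $h_j$ are zero. In particular $\delta(R)=1$.

Consider the parameter ideal $\mfq=(x,\ \theta x+y_2+z_2,\ y_1+z_1)$ and the element $w=\theta^2xy_1$. We have
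\[w^q=by_1^q\,x^q-ay_1^q\,(\theta x+y_2+z_2)^q+ay_2^q\,(y_1+z_1)^q\in\mfq^{[q]}.\]
Suppose that $w^r\in\mfq^{[r]}$ for a power $r<q$ of $p$. Set $y_2=z_2=0$ and reduce modulo $I=(x^r,\theta^rx^r)Z$. Then $\theta^{2r}x^ry_1^r$ is a multiple of $y_1^r+z_1^r$ in $(Z/I)[[y_1,z_1]]/(y_1z_1)$. In any such multiple the coefficients of $y_1^r$ and $z_1^r$ agree, so $\theta^{2r}x^r\in I$. This forces $\theta^{2r}\in k+k\theta^r$, contradicting $[k(\theta):k]=2q$. Hence $\fte(R)\ge e$.
\end{sex}

\subsection{Generalized Cohen-Macaulay rings}

For these rings, the sum of the lower HSL numbers can be replaced by their maximum, at the cost of a term that depends on an annihilator. The splitting in the proof goes back to Cuong and Quy \cite{CQ}, and it is also the basis of the approach in \cite{HQ26}.

\begin{sthm}\label{gcm}
Suppose $d\ge1$, $n_0\ge1$, and $\mfm^{n_0}H^j_\mfm(R)=0$ for all $j<d$. Then
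\[\fte(R)\le\max\{h_d,\lceil\log_p(2n_0)\rceil\}+\max_{j<d}h_j .\]
\end{sthm}

\begin{proof}
Write $K(-)$ for the homological Koszul complex. Let $X$ be a complex whose cohomology is killed by $\mfm^{n_0}$, and let $u,v\in\mfm^{n_0}$. For $z=u$ and for $z=uv$ there are exact sequences
\[0\to H^j(X)\to H^j(K(z)\otimes X)\to H^{j+1}(X)\to0 .\]
Consider the map $K(u)\to K(uv)$ that is the identity in homological degree one and multiplication by $v$ in degree zero. It induces zero on the left terms and the identity on the right terms. So it splits the sequence for $uv$, naturally in $X$. In particular, $\mfm^{n_0}$ again kills the cohomology of $K(uv)\otimes X$.

Put $c=\max\{h_d,\lceil\log_p(2n_0)\rceil\}$, and let $\underline x=x_1,\dots,x_d$ be a system of parameters. Each $x_i^{p^c}$ is a product of two elements of $\mfm^{n_0}$. Applying the splitting $d$ times gives isomorphisms of groups
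\[H^0(K(\underline x)\otimes D_{c+e})=H^0(K(\underline x^{p^c})\otimes D_e)\cong\bigoplus_{j<d}H^j_\mfm(R_e)^{\oplus\binom dj},\]
compatible with the transition maps in $e$.

Let $w\in(\underline x)^F$. Since $c\ge h_d$, the proof of Theorem~\ref{suff} shows that the image of $w$ in $R_c/\underline xR_c$ comes from an element of $H^0(K(\underline x)\otimes D_c)$ that is killed by some transition map. Its components in the direct sum are therefore nilpotent under Frobenius. They all vanish after $\max_{j<d}h_j$ further steps.
\end{proof}

\begin{srmk}\label{hq}
In Example~\ref{domain}, take $a_j=0$ for $1<j<d$. The only lower local cohomology is then $H^1_\mfm(R)=M_1$, which is killed by $\mfm$. So we may take $n_0=1$, and $\fte(R)=h_1+h_d$. Thus Theorem~\ref{gcm} is an equality for these rings whenever $h_d\ge1$.

It is asserted in \cite[Corollary 1.2]{HQ26} that $\fte(R)\le\lceil\log_p(2n_0)\rceil+\max_{j\le d}h_j$ for all generalized Cohen-Macaulay rings. The rings above contradict this. For instance,
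\[R=k+v^{p^4}k[[v^{p^2}]]+x\,k[[v,x]]\]
has $n_0=1$, $h_1=h_2=2$ and $\fte(R)=4$, whereas the asserted bound is $3$. The argument in \cite{HQ26} bounds the exponents of a submodule of $\mfq^F/\mfq$ and of the corresponding quotient, and then uses the same bound for $\mfq^F/\mfq$. In this example the two exponents add.
\end{srmk}

\subsection{A uniform bound on a large open set}

Example~\ref{finj} shows that the HSL numbers do not control $s(R)$ when $\delta(R)=1$. We now prove that $s(R)$ is still finite in this case, so that Theorem~\ref{open} applies at such points.

\begin{slem}\label{curve}
Let $Z$ be a reduced, complete, F-finite local ring of dimension one, with residue field $k$. Let $X$ be a bounded complex of $Z_\infty$-modules. Suppose that each $M^j=H^j(X)$ is the perfection of a finitely generated $Z$-module with a Frobenius action. Then $X\cong\bigoplus_jM^j[-j]$ in $\der(Z)$, and each $M^j$ is a direct sum of finitely generated $Z$-modules.
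\end{slem}

\begin{proof}
Let $V=\prod V_i$ be the normalization of $Z$. Each $V_i$ is a complete discrete valuation ring, finite over $Z$, with residue field $k_i$ and fraction field $K_i$. Choose a nonzerodivisor $t$ in the maximal ideal of $Z$ with $tV\subset Z$. Then $t^{1/p^e}V_\infty\subset Z_\infty$ for all $e$. So the maximal ideal of $Z_\infty$ is
\[\mfn=\bigcup_et^{1/p^e}Z_\infty=\bigcup_et^{1/p^e}V_\infty .\]
It is flat over $Z_\infty$, it satisfies $\mfn=\mfn^2$, and it is the Jacobson radical of $V_\infty$. The map $\mfn\otimes_{Z_\infty}Y\to Y$ is injective for every module $Y$ without $t$-torsion.

Let $M$ be one of the $M^j$. Write $M=N_\infty$, where $N\subset M$ is generated over $Z$ by $r$ elements and is stable under the action $f$. Then $M$ is an increasing union of $r$-generated $Z_\infty$-submodules. Hence $M/\mfn M$ and $M\otimes K_{i,\infty}$ have dimension at most $r$ over $k_\infty$ and $K_{i,\infty}$ respectively.

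The $t$-power torsion $M_{\rm tor}$ of $M$ is the perfection of a finite length module, so $\mfn$ kills it by Lemma~\ref{kill}. Thus $\mfn\otimes M_{\rm tor}=0$, and $\mfn\otimes M$ injects into $M/M_{\rm tor}$. In other words, $\mfn\otimes M=\mfn M$ and $\mfn M\cap M_{\rm tor}=0$.

\medskip\noindent\emph{Step 1: $X$ splits.} Consider the triangle
\[J\longrightarrow X\longrightarrow U\xrightarrow{\ \partial\ }J[1],\qquad J=\mfn\otimes_{Z_\infty}X,\quad U=k_\infty\otimes^{\mathbf L}_{Z_\infty}X.\]
Here $J$ is a complex of $V_\infty$-modules with cohomology $\mfn M^j$. As $V$ is hereditary, $J\cong\bigoplus\mfn M^j[-j]$ in $\der(V)$. Also $U\cong\bigoplus U^j[-j]$ in $\der(k_\infty)$, where $U^j=M^j/\mfn M^j$.

By adjunction, $\partial$ is the natural map $U\to U\otimes^{\mathbf L}_{Z_\infty}V_\infty$ followed by a map in $\der(V_\infty)$. Since $V_\infty$ has no $t$-torsion, $k_\infty\otimes^{\mathbf L}_{Z_\infty}V_\infty=V_\infty/\mfn$. So, after restriction to $V$, the components of the second map lie in the groups
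\[\Ext_V^{j-l+1}\bigl(U^j\otimes_{k_\infty}V_\infty/\mfn,\ \mfn M^l\bigr).\]
These vanish unless $j=l$, because $V$ is hereditary, the first module is torsion, and the second is torsion-free. Therefore, in $\der(Z)$, the map $\partial$ is a direct sum of maps $U^j[-j]\to\mfn M^j[1-j]$. This gives $X\cong\bigoplus M^j[-j]$.

\medskip\noindent\emph{Step 2: the branches of $M$ are free.} The $k$-vector space $M_{\rm tor}$ injects into $M/\mfn M$, so it is a direct summand of $M$. Replacing $M$ by $M/M_{\rm tor}$, we may assume $M\subset\bigoplus_iM\otimes K_{i,\infty}$. Let $P_i$ be the $V_{i,\infty}$-span of the image of $M$ in the $i$th summand. We claim that $P_i$ is a free $V_i$-module.

Fix a basis of $M\otimes K_{i,\infty}$, and let $\nu(u)$ be the least valuation of a coordinate of $u$. The bijection $f$ takes this basis to another basis. So there is a constant $\gamma$ such that
\[\nu(f(u))+\gamma\le p\,(\nu(u)+\gamma)\quad\text{for all }u.\]
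If $u$ comes from $M$, then $f^e(u)$ comes from $N$ for all large $e$, and $\nu$ is bounded below on the image of $N$. This forces $\nu(u)\ge-\gamma$. Thus $\nu\ge-\gamma$ on $P_i$, and $P_i$ has no nonzero divisible submodule. It is torsion-free, and it is countably generated over $V_i$ by F-finiteness. Over a complete discrete valuation ring, every countably generated torsion-free module is the direct sum of a divisible module and a free module \cite[Theorem 20]{K}. The claim follows.

\medskip\noindent\emph{Step 3: gluing the branches.} Put $\overline P_i=P_i/\mfn P_i$. It is spanned over the finite extension $k_{i,\infty}$ of $k_\infty$ by the image of $M/\mfn M$, so it has finite dimension over $k_\infty$. Since $\bigoplus\mfn P_i=\mfn M$, the module $M$ is the preimage in $\bigoplus P_i$ of the $k_\infty$-subspace $\overline M=M/\mfn M\subset\bigoplus\overline P_i$.

Choose $k_\infty$-bases of the $\overline P_i$ and of $\overline M$. Let $k'\subset k_\infty$ be a finite extension of $k$ containing the coordinates of the basis of $\overline M$, and containing the entries of the matrices by which a $k$-basis of $k_i$ acts on $\overline P_i$, for each $i$. Let $\overline P_i'$ and $\overline M'$ be the $k'$-spans of the chosen bases. If $\Lambda$ is a basis of $k_\infty$ over $k'$, then
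\[\overline P_i=\bigoplus_{\lambda\in\Lambda}\lambda\overline P_i',\qquad\overline M=\bigoplus_{\lambda\in\Lambda}\lambda\overline M',\qquad\lambda\overline M'\subset\bigoplus_i\lambda\overline P_i' .\]
Each $\lambda\overline P_i'$ is a finite dimensional $k_i$-subspace.

Choose a coefficient field of $V_i$. By Step 2 we can write $P_i=V_i\otimes_{k_i}B_i$ for a vector space $B_i$. Splitting the surjection $B_i\to\overline P_i$ gives
\[P_i=P_i^0\oplus\bigoplus_\lambda P_{i,\lambda},\]
where $P_i^0$ is free and maps to zero in $\overline P_i$, and $P_{i,\lambda}$ is free of finite rank and maps onto $\lambda\overline P_i'$. Hence $M$ is the direct sum of the $P_i^0$ and of the preimages of the $\lambda\overline M'$ in $\bigoplus_iP_{i,\lambda}$. These preimages and the rings $V_i$ are finitely generated over $Z$.
\end{proof}

\begin{sthm}\label{one}
If $R$ is F-finite and $\delta(R)\le1$, then $s(R)<\infty$.
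\end{sthm}

\begin{proof}
We have $\delta(\widehat R)\le\delta(R)$, and $s(R)\le s(\widehat R)$ by restriction of scalars. So we may assume that $R$ is complete. By Theorem~\ref{main}, we may also assume that the reduced ring $Z=R/\mfa(R)$ has dimension one.

By Lemma~\ref{E}c) and Proposition~\ref{bms}, $E_\infty$ is isomorphic to a complex $X$ as in Lemma~\ref{curve}. So in $\der(R)$ it is a direct sum of shifts of finitely generated modules, and only finitely many shifts occur.

We finish with the usual argument that such direct sums satisfy a Mittag-Leffler condition. For $Y\in\dbf(R)$, the functor $\Hom(Y,-)$ commutes with direct sums and direct limits of complexes that are uniformly bounded below. Hence $\phi_{0,\infty}\colon E_0\to E_\infty$ lands in a finite subsum $Y$. That is,
\[\phi_{0,\infty}=\iota\pi\phi_{0,\infty},\]
where $\iota\colon Y\to E_\infty$ and $\pi\colon E_\infty\to Y$ are the inclusion and the projection. For the same reason, $\iota=\phi_{n,\infty}\iota'$ for some $n$ and some $\iota'\colon Y\to E_n$.

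The maps $\phi_{0,n}$ and $\iota'\pi\phi_{0,\infty}$ from $E_0$ to $E_n$ agree after composing with $\phi_{n,\infty}$. So they agree after composing with $\phi_{n,e}$ for some $e$. Thus $\phi_{0,e}$ factors through $\phi_{0,\infty}$, and hence through $\phi_{0,e+1}$. Now apply Lemma~\ref{E}a).
\end{proof}

\begin{scor}\label{global}
Let $A$ be an F-finite Noetherian ring. There are a closed set $B\subset\spec(A)$ and an $e\in\mbn$ with the following properties.
\begin{enumerate}[label=\alph*)]
\item $\fte(A_P)\le e$ for every $P\notin B$.
\item $\delta(A_P)\ge2$ for every $P\in B$.
\item Every prime in $B$ has height at least $3$. The height is at least $4$ if $A$ is a domain, and at least $5$ if $A$ is normal.
\end{enumerate}
\end{scor}

\begin{proof}
Let $B=\{P\mid s(A_P)=\infty\}$. By Theorem~\ref{open}, its complement is open and $\fte(A_P)$ is locally bounded there. The complement is quasi-compact, which gives a). Part b) is Theorem~\ref{one}.

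For c), let $P$ have height $d$, and let $\omega$ be the normalized dualizing complex of $A_P$. By local duality, $\delta(A_P)\le\max_{j<d}\dim H^{-j}(\omega)\le d-1$. If $A_P$ is a domain, these modules are supported on the non-Cohen-Macaulay locus. That locus has codimension at least $2$, and at least $3$ if $A_P$ is normal. Now use b).
\end{proof}

For example, on a normal variety of dimension five over an F-finite field, one exponent tests the Frobenius closure of every parameter ideal at all but finitely many points.

\end{document}
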